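\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\HH}{H}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\Gm{\mathbb{G}_\mathrm{m}}
\newcommand{\Adele}{\mathbf{A}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title[Markoff surfaces]{Counting Brauer--Manin obstructions for Markoff surfaces: a short proof}
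\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Loughran and Mitankin on the shape and the number of the integers $m$ for which the Markoff surface $x^2+y^2+z^2-xyz=m$ has a Brauer--Manin obstruction to the integral Hasse principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $m$ be an integer, let $\sU_m$ be the affine scheme over $\ZZ$ with equation
\begin{equation} \label{eq:Um}
 x^2+y^2+z^2-xyz=m,
\end{equation}
and let $U_m$ be its generic fibre. Put $\ZZ_\infty=\RR$ and $\sU_m(\Adele_\ZZ)=\prod_{v\le\infty}\sU_m(\ZZ_v)$. As in \cite[\S1]{CTX09}, the set $\sU_m(\Adele_\ZZ)^{\Br}$ consists of those $(\bu_v)\in\sU_m(\Adele_\ZZ)$ with $\sum_v\inv_v\beta(\bu_v)=0$ for all $\beta\in\Br U_m$; it contains $\sU_m(\ZZ)$. There is a \emph{Brauer--Manin obstruction to the integral Hasse principle} when
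\[
 \sU_m(\Adele_\ZZ)\neq\emptyset \quad\text{and}\quad \sU_m(\Adele_\ZZ)^{\Br}=\emptyset .
\]
For brevity we then call $m$ \emph{obstructed}.

Ghosh and Sarnak \cite{GS22} used quadratic reciprocity to produce infinitely many $m$ for which \eqref{eq:Um} is soluble in every $\ZZ_v$ but not in $\ZZ$. The two main theorems of Loughran and Mitankin \cite[Thms.~1.3 and 1.4]{LM21} mark the limits of such arguments, and our purpose is to give a simpler proof of both. The first restricts the square class of $m-4$.

\begin{theorem}[Loughran--Mitankin] \label{thm:235}
If $m\in\ZZ$ is obstructed, then the class of $m-4$ in $\QQ^*/\QQ^{*2}$ lies in the subgroup $\langle -1,2,3,5\rangle$.
\end{theorem}

The second gives the order of magnitude of the number of obstructed integers.

\begin{theorem}[Loughran--Mitankin] \label{thm:count}
As $B\to\infty$,
\[
 \#\{m\in\ZZ: |m|\le B,\ m \text{ is obstructed}\}\asymp\frac{B^{1/2}}{(\log B)^{1/2}}.
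\]
\end{theorem}

The original proof has a geometric half and a local half, and we shorten each of them. The group $\Br U_m$ was computed in \cite{LM21}, independently by Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX20}, and recently for a larger family by Tian and Wei \cite{TW26}. These papers study the algebraic and transcendental parts in turn, using the geometric Picard and Brauer groups as Galois modules. We need neither module. We add to $U_m$ a single curve $L\cong\Gm$, which turns it into a conic bundle over the \emph{affine} line. Once its residue along $L$ has been removed, an arbitrary Brauer class comes from $\QQ(x)$, where it can be read off from its residues. Outside a sparse set of $m$, this gives the generators
\[
 (2+x,m-4),\qquad (2+y,m-4),\qquad (2-x,m-4).
\]

The local half of \cite{LM21} describes the invariants at $2$, $3$, $5$, $\infty$ and the larger primes, and then fits them together case by case. We exploit instead the fact that the generators do not involve $z$. A local point is given by a pair $(x,y)$ for which one discriminant is a square, and so $x$ and $y$ can be chosen almost independently. In the hardest case of \cite{LM21}, that of a prime dividing $m-4$ to an even power, the task then splits in two. Any place other than $3$ which ramifies in $\QQ(\sqrt{m-4})$ controls the first two generators, while an odd inert prime dividing $m-4$ controls the third without disturbing the others. Nothing has to be known about the remaining places.

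Several ingredients are borrowed. The generators and the exceptional values of $m$ are already in \cite{LM21,CTWX20}. Testing a residue on affine lines is an idea from Colliot-Th\'el\`ene and Wittenberg \cite[Prop.~3.1]{CTW12}, which is applied in \cite[Props.~4.1 and 4.2]{LM21} to the same lines as here. The analysis of classes coming from $\QQ(x)$ is the usual one for conic bundles \cite[\S11.3]{CTS21}, used for the projective surface in \cite{LM21,TW26}. Removing an obstruction by surjectivity at one prime is a standard device (see \cite{BBL16} and \cite[Prop.~5.5]{LM21}). The family giving the lower bound is from \cite[Prop.~8.1]{GS22}, and was interpreted through the Brauer group in \cite{LM21,CTWX20}. Our contribution is the direct route to the generators and the local argument just described. We do not revisit the other results of \cite{LM21}, on approximation and on Hasse failures with no obstruction; for later work on these see \cite{CTWX20}.

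The generators are found in \S\ref{sec:Br}. In \S\ref{sec:BM} we construct the local points and deduce the two theorems.

\subsubsection*{Notation}
Throughout, $d=m-4$ and $K=\QQ(\sqrt d)$. We write $(a,b)$ for the class of a quaternion algebra and $(a,b)_v\in\{\pm1\}$ for the Hilbert symbol. The Kummer class of a unit $a$ in $\HH^1(-,\ZZ/2\ZZ)\subset\HH^1(-,\QQ/\ZZ)$ is denoted by $[a]$.

\section{Generators for the Brauer group} \label{sec:Br}

\subsection{Review of residues}
Let $V$ be a smooth integral variety over a field $k$ of characteristic $0$. Each prime divisor $D\subset V$ has a residue map $\partial_D:\Br k(V)\to\HH^1(k(D),\QQ/\ZZ)$, and $\partial_D(f,g)=\mathrm{ord}_D(f)[g]$ if $g$ is a unit at $D$. We use four textbook facts; see \cite[\S3.7]{CTS21} for the first two, and \cite[\S1.5, Prop.~7.2.1]{CTS21} for the others.
\begin{itemize}
\item[(F1)] $\Br V$ is the subgroup of $\Br k(V)$ on which all the $\partial_D$ vanish.
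\item[(F2)] If $D$ is smooth and $\beta\in\Br(V\setminus D)$, then $\partial_D\beta\in\HH^1(D,\QQ/\ZZ)$. If moreover $f:V'\to V$ is a morphism of smooth integral varieties with $f(V')\not\subset D$, and $D'$ is a component of $f^*D$ of multiplicity one, then $\partial_{D'}f^*\beta$ is the pull-back of $\partial_D\beta$.
\item[(F3)] $\Br\Aff^1_k=\Br k$.
\item[(F4)] For a smooth projective conic $C: X_0^2-aX_1^2=bX_2^2$ over $k$, the map $\Br k\to\Br C$ is surjective and kills $(a,b)$.
\end{itemize}

\subsection{A conic bundle over the affine line}
Let $m\ne0,4$. Then $U_m$ is smooth, because the equations $2x=yz$, $2y=xz$, $2z=xy$ force $xyz\in\{0,8\}$ and $m=xyz/2$. On the divisor $x=\pm2$ we have $d=(y\mp z)^2$, and similarly with $x$ and $y$ exchanged. So by (F1) the classes
\[
 \alpha_1=(2+x,d),\qquad \alpha_2=(2+y,d),\qquad \alpha_3=(2-x,d)
\]
belong to $\Br U_m$. Setting $y=Y/W$ and $z=Z/W$ embeds $U_m$ in
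\[
 X:\quad Y^2-xYZ+Z^2=(m-x^2)W^2\qquad\subset\Aff^1\times\PP^2 .
\]
The complement is the curve $L=\{W=0\}$, on which $YZ\neq0$. The coordinate $t=Y/Z$ identifies $L$ with $\Gm$, with $x=t+t^{-1}$. Differentiating with respect to $x$ shows that $X$ is smooth along $L$, hence everywhere. The equation of $X$ can also be written as
\begin{equation} \label{eq:conic}
 (2Y-xZ)^2-(x^2-4)Z^2=(m-x^2)(2W)^2 .
\end{equation}
Thus the fibre of $x:X\to\Aff^1$ over a closed point $P$ is a smooth conic, unless $x=\pm2$ or $x^2=m$ at $P$. In those cases it is a pair of distinct lines, each defined over $\kappa(P)(\sqrt d)$, where $\kappa(P)$ is the residue field.

\begin{proposition} \label{prop:Br}
Suppose that $m\in\ZZ$ is not a square and does not lie in
\[
 \sE=\{4-4(k^2\pm1)^2:k\in\ZZ\}.
\]
Then $\Br U_m$ is generated by $\alpha_1,\alpha_2,\alpha_3$ and the image of $\Br\QQ$.
\end{proposition}

\begin{proof}
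Let $\beta\in\Br U_m$.

\emph{Step 1: the residue along $L$.}
The fundamental group of $L\cong\Gm$ is $\widehat\ZZ(1)\rtimes\Gal(\bar\QQ/\QQ)$. Complex conjugation acts on $\widehat\ZZ(1)$ by $-1$, so every character of this group vanishes on $2\widehat\ZZ(1)$. Hence
\[
 \partial_L\beta=\chi+e[t],\qquad \chi\in\HH^1(\QQ,\QQ/\ZZ),\quad e\in\{0,1\}.
\]
Put $\theta=(\sqrt m+\sqrt d)/2$, so that $\theta+\theta^{-1}=\sqrt m$ and $\theta-\theta^{-1}=\sqrt d$. Each of the following lines lies on $X$ and meets $L$ transversally in a single point.
\[
\begin{array}{ll|c|c}
 \multicolumn{2}{c|}{\text{line}} & \text{defined over} & \text{meets $L$ at}\\ \hline
 x=2, & Y-Z=\sqrt d\,W & K & t=1\\
 x=-2, & Y+Z=\sqrt d\,W & K & t=-1\\
 x=\sqrt m, & Y=\theta Z & K(\sqrt m) & t=\theta
\end{array}
\]
The rest of each line is a copy of $\Aff^1$ in $U_m$, on which $\beta$ is constant by (F3). By (F2), the class $\chi+e[t]$ therefore vanishes at each of the three points, over the field indicated. From the first point we see that $\chi$ vanishes over $K$, that is, $\chi\in\{0,[d]\}$.

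Suppose that $e=1$. The second point shows that $K=\QQ(i)$, so $\sqrt d=in$ with $n\in\ZZ$. The third shows that $\theta=s^2$ with $s\in K(\sqrt m)$. If $s\notin K$, then the conjugate of $\theta$ over $K$ is $-\theta^{-1}$, and so that of $s$ is $\pm i/s$. Whether or not $s\in K$, it follows that $s\pm i/s\in K$ for some choice of sign. Now
\[
 (1-i)^2(s\pm i/s)^2=-2i(\sqrt d\pm2i)=2(n\pm2).
\]
An even integer which is a square in $\QQ(i)$ has the form $\pm4k^2$. Hence $n^2=4(k^2\pm1)^2$ and $m\in\sE$, contrary to hypothesis.

Thus $\partial_L\beta\in\{0,[d]\}$. As $2+y$ has a simple pole along $L$, we have $\partial_L\alpha_2=[d]$. Adding $\alpha_2$ to $\beta$ if necessary, we may assume by (F1) that $\beta\in\Br X$.

\emph{Step 2: the residues on $\Aff^1$.}
By (F4) for the generic fibre, $\beta$ is the pull-back of some $\gamma\in\Br\QQ(x)$. Let $P\in\Aff^1$ be a closed point. The fibre over $P$ is reduced, so (F2), applied near $P$, shows that $\partial_P\gamma$ vanishes in the function field of each of its components. If the fibre is smooth, then $\kappa(P)$ is algebraically closed in that field, and so $\partial_P\gamma=0$. At the three remaining points $x=2$, $x=-2$ and $x^2=m$, the same reasoning shows that $\partial_P\gamma$ vanishes over $\kappa(P)(\sqrt d)$, so it is $0$ or $[d]$.

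The class $(x^2-4,m-x^2)$ is unramified on $\Aff^1$ away from these three points, and has residue $[d]$ at $x^2=m$. It pulls back to $0$ by \eqref{eq:conic} and (F4). Adding it to $\gamma$ if necessary, we may assume that $\gamma$ is unramified at $x^2=m$. The residues at $x=\pm2$ still lie in $\{0,[d]\}$, and we cancel them with multiples of $(2-x,d)$ and $(2+x,d)$. What is left is constant by (F1) and (F3). So, modulo constants, $\beta$ is a combination of $\alpha_1$ and $\alpha_3$.
\end{proof}

\section{The Brauer--Manin obstruction} \label{sec:BM}

\subsection{Set-up}
We keep the assumption $m\neq0,4$. Equation \eqref{eq:Um} is a monic quadratic in $z$, and completing the square gives
\begin{equation} \label{eq:Delta}
 (2z-xy)^2=\Delta(x,y),\qquad \Delta(x,y):=(4-x^2)(4-y^2)+4d.
\end{equation}
Hence for every place $v$, including $2$, a pair $(x,y)\in\ZZ_v^2$ extends to a point of $\sU_m(\ZZ_v)$ as soon as $\Delta(x,y)$ is a square in $\QQ_v$, possibly zero. Evaluating $\alpha_1,\alpha_2,\alpha_3$ and identifying $(\Br\QQ_v)[2]$ with $\{\pm1\}$ gives a map
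\[
 \lambda_v:\sU_m(\ZZ_v)\to\{\pm1\}^3 .
\]
Whenever the symbols are defined, we have
\[
 \lambda_v(x,y,z)=\bigl((2+x,d)_v,\ (2+y,d)_v,\ (2-x,d)_v\bigr).
\]
For $m$ as in Proposition~\ref{prop:Br}, an adelic point $(\bu_v)$ lies in $\sU_m(\Adele_\ZZ)^{\Br}$ if and only if
\begin{equation} \label{eq:product}
 \prod_v\lambda_v(\bu_v)=(1,1,1).
\end{equation}
As always for the Brauer--Manin pairing, almost all the factors are trivial.

\subsection{Prescribing the local invariants}
We start with the ramified places. The place $\infty$ counts as ramified in $K$ when $d<0$.

\begin{lemma} \label{lem:ram}
Let $v$ be ramified in $K$ and suppose that $\sU_m(\ZZ_v)\ne\emptyset$.
\begin{enumerate}
\item If $v$ is a prime $p>5$, then $\lambda_v$ is surjective.
\item If $v\in\{2,5,\infty\}$, then the first two entries of $\lambda_v$ take all four pairs of values.
\end{enumerate}
\end{lemma}

\begin{proof}
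At an odd ramified prime $p$ we have $(u,d)_p=\bigl(\frac up\bigr)$ for all $u\in\ZZ_p^*$.

(1) Let $r,s\in\FF_p^*$. The affine conic $ra^2+sb^2=4$ has at least $p-1>4$ points over $\FF_p$, so it has one with $ab\ne0$. Taking $x\equiv ra^2-2$ gives $2+x\equiv ra^2$ and $2-x\equiv sb^2$. We can therefore make $2+x$ and $2-x$ units with any prescribed Legendre symbols, and likewise $2+y$ and $2-y$. Prescribe the first three symbols at will, and the fourth so that the product of all four is $1$. Then $\Delta$ is a non-zero square modulo $p$, hence a square in $\ZZ_p$.

(2) For $v=\infty$, take $|x|$ and $|y|$ large. Then $\Delta>0$, and the signs of $2+x$ and $2+y$ are arbitrary.

For $v=5$, take any $x,y\in\{\pm1\}$. Then $\Delta\equiv9\bmod5$ is a square, and each of $2+x$ and $2+y$ can be the residue $1$ or the non-residue $3$.

For $v=2$, note that the left side of \eqref{eq:Um} is odd only if exactly one variable is odd, in which case it is $1\bmod4$. So $d\not\equiv3\bmod4$, and since $2$ ramifies, $d$ is even. Thus $\Delta\equiv1\bmod8$ is a square for all $x,y\in\ZZ_2^*$. This allows $2+x$ and $2+y$ to be arbitrary units, and some unit is not a norm from the ramified extension $\QQ_2(\sqrt d)$.
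\end{proof}

At an inert prime two points will be enough.

\begin{lemma} \label{lem:inert}
Let $p$ be an odd prime which divides $d$ and is inert in $K$. Then $\lambda_p$ takes the values $(1,1,1)$ and $(1,1,-1)$.
\end{lemma}

\begin{proof}
Here $p^2\mid d$, and $(u,d)_p=1$ if and only if $u$ has even valuation. The pair $(x,y)=(0,0)$ gives the first value, as $\Delta\equiv16\bmod p$. For the second take $x=2-p$. By Hensel's lemma there is a $y\in\ZZ_p$ with $y\equiv2\bmod p$ and
\[
 y^2=4+\frac{4d}{p(4-p)}.
\]
Then $\Delta=0$, both $2+x$ and $2+y$ are units, and $2-x=p$.
\end{proof}

Together the lemmas give a slight strengthening of \cite[Cor.~5.11]{LM21}, where only primes $p>5$ are considered.

\begin{corollary} \label{cor:HP}
Let $m\notin\sE$ be obstructed. Then $d=Dn^2$, where $D\neq1$ is a positive or negative divisor of $30$, and $n$ is a positive integer with no odd prime factor inert in $\QQ(\sqrt D)$.
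\end{corollary}

\begin{proof}
Neither $m$ nor $d$ is a square, since otherwise $(\sqrt m,0,0)$ or $(2,\sqrt d,0)$ would be an integral point. So Proposition~\ref{prop:Br} applies, and $d=Dn^2$ with $D\ne1$ squarefree. Choose any $(\bu_v)\in\sU_m(\Adele_\ZZ)$. If a prime $p>5$ divided $D$, then by Lemma~\ref{lem:ram}(1) we could achieve \eqref{eq:product} by changing $\bu_p$. Hence $D\mid30$.

It follows that some $w\in\{2,5,\infty\}$ ramifies in $K$: if $5$ and $\infty$ do not, then $D\in\{2,3,6\}$, and $2$ does. Suppose that an odd inert prime $p$ divides $n$; necessarily $p\neq w$. By Lemma~\ref{lem:inert} we may assume that $\lambda_p(\bu_p)=(1,1,1)$. By Lemma~\ref{lem:ram}(2) we can then change $\bu_w$ so that $\prod_v\lambda_v(\bu_v)=(1,1,\pm1)$. If the last entry is $-1$, replace $\bu_p$ by the other point of Lemma~\ref{lem:inert}. Now \eqref{eq:product} holds, which is a contradiction.
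\end{proof}

\subsection{A family of obstructions}
For the lower bound, one of the families of Ghosh and Sarnak suffices.

\begin{proposition} \label{prop:family}
Let $n>1$ be an integer all of whose prime factors are $1$ or $3\bmod8$. Then $m=4-2n^2$ is obstructed.
\end{proposition}

\begin{proof}
There are real points with $x$ and $y$ large, and $2$-adic points with $x=y=1$, as $\Delta(1,1)\equiv1\bmod8$. For odd $p$, a binary quadratic form of unit discriminant over $\ZZ_p$ represents every unit. If $p\nmid m$, we take $x=0$ and solve $y^2+z^2=m$. If $p\mid m$, then $p\ne3$ because $m\equiv1+n^2\bmod3$, so we can take $x=1$ and solve $y^2-yz+z^2=m-1$. Thus $\sU_m(\Adele_\ZZ)\ne\emptyset$.

By \eqref{eq:Delta}, the product $(4-x^2)(4-y^2)=(2z-xy)^2-4d$ is a norm from $K(U_m)$, where $K=\QQ(\sqrt{-2})$. Therefore
\[
 \alpha:=\alpha_1+\alpha_3=(4-x^2,-2)=(4-y^2,-2).
\]
It is enough to show that the value of $\alpha$ at any point of $\sU_m(\ZZ_v)$ is trivial for finite $v$ and non-trivial for $v=\infty$.

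If $p\equiv1,3\bmod8$, then $-2$ is a square in $\QQ_p$. If $p\equiv5,7\bmod8$, then $d$ is a non-residue modulo $p$. So $(2z-xy)^2-4d$ is a unit, hence so is $4-x^2$, and the symbol is trivial. At $2$, the coordinates $x$ and $y$ are not both even, since $m\equiv2\bmod4$. If, say, $x$ is odd, then $4-x^2\equiv3\bmod8$ is a square times the norm $3=1^2+2\cdot1^2$, and the symbol is again trivial. Finally, over $\RR$ the left side of \eqref{eq:Um} is non-negative when $|x|\le2$. As $m<0$, every real point has $4-x^2<0$, and so $(4-x^2,-2)_\infty=-1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:235}}
Let $m$ be obstructed. Then $m\neq4$, as $(2,0,0)\in\sU_4(\ZZ)$. If $m\in\sE$, then $m-4$ has the square class of $-1$. Otherwise Corollary~\ref{cor:HP} applies. \qed

\subsection{Proof of Theorem \ref{thm:count}}
We use a classical theorem of Landau \cite{Lan09} (see also \cite[\S2]{Ser76}). Fix a modulus and exactly half of its invertible residue classes. Let $\mathcal P$ be a set of primes which differs by finitely many elements from the set of primes in these classes. Then, as $T\to\infty$,
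\begin{equation} \label{eq:Landau}
 \#\{1\le n\le T:\text{ every prime factor of $n$ lies in }\mathcal P\}\asymp\frac{T}{(\log T)^{1/2}}.
\end{equation}

The lower bound follows from Proposition~\ref{prop:family} and \eqref{eq:Landau}, with $\mathcal P$ the set of primes congruent to $1$ or $3\bmod8$ and $T=(B/2)^{1/2}$.

For the upper bound, only $O(B^{1/4})$ elements of $\sE$ satisfy $|m|\le B$. By Corollary~\ref{cor:HP}, every other obstructed $m$ in this range is $4+Dn^2$, with one of $15$ values of $D$ and with $n\le(B+4)^{1/2}$. Moreover the prime factors of $n$ lie in the set $\mathcal P$ consisting of $2$ and the primes not inert in the quadratic field $\QQ(\sqrt D)$. By quadratic reciprocity \eqref{eq:Landau} applies to this set, so each $D$ contributes $O(B^{1/2}/(\log B)^{1/2})$. \qed

\end{document}
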